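\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\tikzset{web/.style={baseline={([yshift=-.5ex]current bounding box.center)},
  scale=.42,very thick,font=\scriptsize}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\son}{\mathfrak{so}_{2n+1}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\FRep}{\mathbf{FundRep}}
\newcommand{\Web}{\mathbf{Web}(\son)}
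\newcommand{\gS}{\mathsf{S}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Type $B$ Webs via the Basic Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodish, Elias, and Rose proved that their category of type $B$ webs is equivalent to the
category of tensor products of fundamental $U_q(\son)$-modules.
We give a short proof of this theorem for all $n$, including the construction of the functor.
It uses no braiding, no PBW basis, and no classification of modules over $\iota$quantum groups.
The proof also shows that one family of defining relations is redundant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\ge 1$, and let $U=U_q(\son)$ be the Drinfeld--Jimbo quantum group over $\K=\C(q)$.
Inside the category $\Rep(U)$ of finite-dimensional type I modules,
let $\FRep(U)$ be the full subcategory on the tensor products of the fundamental modules
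$V_{\varpi_1},\dots,V_{\varpi_{n-1}}$ and $S=V_{\varpi_n}$.

Kuperberg \cite{Kup} asked for generators and relations for categories of this kind, and found them in rank two.
Types $A$ and $C$ were settled in \cite{CKM} and \cite{BERT},
and type $B$ was recently settled by Bodish--Elias--Rose \cite{BER}.
The purpose of this paper is to give a simpler proof of their theorem.

We first recall their presentation. Put $N=2n+1$, $[k]_v=\frac{v^k-v^{-k}}{v-v^{-1}}$,
$[k]=[k]_q$, and $[2]_k=q^k+q^{-k}$. Four families of scalars occur:
\begin{itemize}
\item $\delta_k=(-1)^{\binom{n-k+1}{2}}\prod_{i=1}^{n-k}[2]_{2i-1}$ for $0\le k\le n$,
\item $\rho_k=\delta_k/\delta_{k-1}=(-1)^{n-k+1}/[2]_{N-2k}$ for $1\le k\le n$,
\item $\theta_k=(-1)^{k-1}[k]_{q^2}$ for $k\ge1$,
\item $\beta_j=(-1)^j[2j+1]/[2]$ for $j\in\Z$.
\end{itemize}

\begin{defn}[{\cite[Definition 1.1]{BER}}]\label{def:web}
The $\K$-linear pivotal category $\Web$ has self-dual generating objects
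$1,\dots,n-1$ (drawn black) and $\gS$ (drawn gray). Its generating morphisms are the trivalent vertices
\[
p_k\colon \gS\ot\gS\to k \quad (1\le k\le n-1),\qquad
\begin{aligned}\mu_{k,1}&\colon k\ot 1\to k+1\\ \mu_{1,k}&\colon 1\ot k\to k+1\end{aligned}
\quad(1\le k\le n-2).
\]
Strands labeled $0$ are erased, so $p_0$ is the gray cap and $\mu_{0,1}=\mu_{1,0}=\id$.
Let $f^\vee$ be the rotation of $f$ by $180^\circ$. Put $y_k=p_k^\vee$ and
$\sigma_{k,1}=\mu_{1,k}^\vee\colon k+1\to k\ot 1$,
and let $c_k\colon k\ot1\to k-1$ be the vertex obtained by rotating $\mu_{1,k-1}$.
For $f\colon X\to\gS\ot\gS$ and $g\colon Y\to\gS\ot\gS$, put
\[
f*g=(\id\ot p_0\ot\id)(f\ot g)\colon X\ot Y\to\gS\ot\gS .
\]
This product is associative, with unit $y_0$. Reading diagrams upward, we name the following webs:
\[
y_a*y_b=
\begin{tikzpicture}[web]
\draw[gray] (0,2)--(0,1)--(1.4,1)--(1.4,2);
\draw (0,0) node[below]{$a$}--(0,1);
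\draw (1.4,0) node[below]{$b$}--(1.4,1);
\end{tikzpicture},\quad
h=
\begin{tikzpicture}[web]
\draw (0,1)--node[above]{$1$}(1.4,1);
\draw[gray] (0,0)--(0,2);
\draw[gray] (1.4,0)--(1.4,2);
\end{tikzpicture}\ ,\quad
\Pi_k=
\begin{tikzpicture}[web]
\draw (-.8,0) node[below]{$k$}--(0,.9)--(.8,0) node[below]{$1$};
\draw (-.8,3) node[above]{$k$}--(0,2.1)--(.8,3) node[above]{$1$};
\draw (0,.9)--node[right]{$k{-}1$}(0,2.1);
\end{tikzpicture},\quad
\Omega_k=
\begin{tikzpicture}[web]
\draw (0,0) node[below]{$k$}--node[left]{$k{-}1$}(0,3) node[above]{$k$};
\draw (0,.7)--node[below]{$1$}(1.2,1.5)--node[above]{$1$}(0,2.3);
\draw (1.2,1.5)--node[above]{$2$}(2.4,1.5);
\draw (2.4,0) node[below]{$1$}--(2.4,3) node[above]{$1$};
\end{tikzpicture}.
\]
The relations are:
\begin{subequations}\label{eq:rels}
\begin{align}
p_ky_k&=\delta_k\,\id && 0\le k\le n-1,\label{r:digon}\\
p_ky_0&=0 && 1\le k\le n-1,\label{r:lolli}\\
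h&=\beta_0\,\id+\textstyle\sum_{k=0}^{n-1}(\beta_{n-k}-\beta_0)\,\delta_k^{-1}y_kp_k,\label{r:rung}\\
y_k*y_1&=y_{k+1}\mu_{k,1}+\rho_k\,y_{k-1}c_k && 1\le k\le n-2,\label{r:cliff}\\
p_{n-1}(y_k*y_1)&=0\quad\text{if }k\ne n-2 && 0\le k\le n-1,\label{r:tri}\\
\mu_{k-1,1}\sigma_{k-1,1}&=\theta_k\,\id && 1\le k\le n-1,\label{r:bdigon}\\
\mu_{k+1,1}(\mu_{1,k}\ot\id)&=\mu_{1,k+1}(\id\ot\mu_{k,1}) && 1\le k\le n-3,\label{r:assoc}\\
\rho_{k+1}\,\sigma_{k,1}\mu_{k,1}+\rho_k\Pi_k&=\rho_{k+1}\Omega_k+\rho_1\,\id && 1\le k\le n-2.\label{r:HI}
\end{align}
\end{subequations}
\end{defn}

\begin{conv}\label{conv:n=1}
We call $h$ the \emph{rung}. For $n=1$ there are no black strands, and $\Web$ is the Temperley--Lieb category.
In that case we take \eqref{r:rung} as the definition of $h$, so that $h=\frac1{[2]}\id+y_0p_0$.
\end{conv}

\begin{rem}
The relations are listed in the same order as in \cite{BER}.
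We have rotated \eqref{r:bdigon} by $180^\circ$, and we have rotated \eqref{r:HI} by $90^\circ$ and multiplied it by $\rho_{k+1}$.
To match the coefficients in \eqref{r:rung}, use
$\beta_j-\beta_0=(-1)^j([2j]-[2j-2]+\dots\pm[2])$.
\end{rem}

\begin{thm}[Bodish--Elias--Rose]\label{thm:main}
The assignments $k\mapsto V_{\varpi_k}$ and $\gS\mapsto S$ extend to an equivalence
$\varphi\colon\Web\to\FRep(U)$ of $\K$-linear pivotal categories.
\end{thm}

Our proof takes from the literature only the standard facts in \S\ref{s:prelim},
the $q$-binomial theorem, and the fact that cup-caps generate the Temperley--Lieb algebra.
No result of \cite{BER} is assumed.

\subsection{Related work}

\subsubsection{The original proof}
The only earlier proof of Theorem \ref{thm:main} that we know for general $n$ is the one in \cite{BER}.
It has three parts.
The functor is glued from functors built in \cite{SLH} and \cite{BodWu},
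using an $R$-matrix computation and a comparison of signs.
Endomorphisms of $\gS^{\ot m}$ are then rewritten in terms of rungs,
using crossings, Reidemeister moves, and the BMW basis.
Finally, a quotient $A_m$ of the $\iota$quantum group of \cite{GK} is identified with $\End_U(S^{\ot m})$.
This last part uses Wenzl's surjectivity theorem \cite{WenzlDual}, a PBW basis, braid group symmetries,
the Iorgov--Klimyk classification and complete reducibility theorems \cite{IK}, and Gelfand--Tsetlin patterns.

We keep the overall plan of \cite{BER}: pass to powers of $\gS$, and compare with $A_m$ by means of rungs.
The algebra $A_m$ comes from \cite{SLH,BER},
and the induction in Lemma \ref{lem:orth} is a coefficient-free version of one in \cite[\S 2.2]{BER}.
Each of the three parts is replaced by a direct argument that needs none of the tools just listed.
We do not revisit the results of \cite{BER} on braid group symmetries.

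\subsubsection{Wenzl's centralizer algebras}
The basic construction is due to Jones \cite{Jones},
and using it to analyze a tower of algebras inductively is a classical method \cite{WenzlBrauer}.
Wenzl \cite{WenzlSpin} splits $\End_U(S^{\ot m})$ into a basic construction
and a centralizer algebra of rank $n-1$ in order to find generators. Lemma \ref{lem:basic} is this idea of his.
What we add is that the abstract algebra $A_m$ splits in the same way (Lemmata \ref{lem:ideal} and \ref{lem:quotient}),
so that one induction gives both injectivity and surjectivity.

\subsubsection{Clifford multiplication and tridiagonality}
The product $*$ is a diagrammatic form of Clifford multiplication;
compare the spin Brauer categories of McNamara--Savage \cite{MS1,MS2}.
Reading a Serre-type relation as a tridiagonality condition is familiar from the theory of tridiagonal pairs \cite{ITT},
and from the rank one representations in \cite{WenzlDual}.

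\section{Preliminaries}\label{s:prelim}

\subsection{Representations}
We normalize $U$ by $(\epsilon_i,\epsilon_j)=2\delta_{ij}$, so the parameter of a short root is $q$.
The category $\Rep(U)$ is split semisimple, and its simple objects $V_\lambda$ have the classical characters \cite{Jantzen}.
They are indexed by sequences $\lambda_1\ge\dots\ge\lambda_n\ge0$ lying in $\Z^n$ or in $(\frac12+\Z)^n$.
For $0\le k\le n$, let $V_k$ have highest weight $(1^k,0^{n-k})$.
It has the character of $\Lambda^k\C^N$, and $V_k=V_{\varpi_k}$ for $1\le k\le n-1$.
The weights of $S$ are $(\pm\frac12,\dots,\pm\frac12)$. We use the classical rules
\begin{gather}
V_\lambda\ot S\cong\bigoplus_{\substack{\nu\text{ a weight of }S\\ \lambda+\nu\text{ dominant}}}V_{\lambda+\nu},
\qquad\text{in particular}\qquad S\ot S\cong\bigoplus_{k=0}^nV_k,\label{eq:SS}\\
V_k\ot V_1\cong V_1\ot V_k\cong V_{k-1}\oplus V_{k+1}\oplus V_{\varpi_1+\varpi_k}\qquad(1\le k\le n-1),\label{eq:Pieri}\\
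\dim_\K\Hom_U(V_k\ot V_2,V_k)=1\qquad(1\le k\le n-2).\label{eq:adj}
\end{gather}
In \eqref{eq:adj}, $V_2$ is the adjoint module. The general rule is that the multiplicity of $V_\lambda$ in $V_\lambda\ot V_2$
is the number of simple roots not orthogonal to $\lambda$ \cite{PRV}.

\subsection{The pivotal structure}\label{ss:pivotal}
As in \cite{BER}, we use the spherical pivotal structure of \cite{ST},
for which every simple $U$-module has Frobenius--Schur indicator $+1$.
Thus unoriented planar diagrams can be evaluated in $\Rep(U)$.
More precisely, a nondegenerate invariant pairing for each generating object,
together with an intertwiner for each generating vertex,
determines a pivotal functor on the free pivotal category \cite{Selinger}.
We write $\Tr$ for the categorical trace and $D_k=\Tr(\id_{V_k})$.
The dimension of $V_\lambda$ is $(-1)^{\langle\lambda,2\rho^\vee\rangle}$ times the usual $q$-dimension,
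where $2\rho^\vee$ is the sum of the positive coroots. Evaluating characters gives
\begin{equation}\label{eq:dims}
\Tr(\id_S)=\delta_0,\qquad
D_k=\qbin{2n}{k}_{q^2}+\qbin{2n}{k-1}_{q^2}=\qbin{N}{k}_{q^2}\frac{[2]_{N-2k}}{[2]_N}.
\end{equation}
In particular, $\rho_1D_1=\beta_n$.

\subsection{Lowering the rank}\label{ss:lower}
Let $U'=U_q(\mathfrak{so}_{2n-1})\subset U$ be the Hopf subalgebra obtained by omitting the first simple root.
For a $U$-module $M$, let $M[t]$ be the sum of the weight spaces whose weights have first coordinate $t$.
This is a $U'$-submodule. Marking objects attached to $U'$ with a prime, we read off from characters that
\begin{equation}\label{eq:lower}
S[\tfrac12]=S',\qquad S^{\ot m}[\tfrac m2]=(S')^{\ot m},\qquad V_k[1]\cong V'_{k-1}\quad(1\le k\le n),
\end{equation}
and that $V_1[0]\cong V_1'$ if $n\ge2$. For $n=1$ we understand $U'=S'=V_0'=\K$.

\subsection{The scalars $\beta_j$}
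For $j\ge0$, the Laurent polynomial $[2]\beta_j$ has degree $2j$.
Hence $\beta_0,\beta_1,\dots$ are linearly independent over $\C$. Note also that $\beta_{-1}=\beta_0$.
Put $\tau=q^2+q^{-2}$. The identities $[a-2]+[a+2]=\tau[a]$ and $[a-2][a+2]=[a]^2-[2]^2$ give
\begin{equation}\label{eq:Q}
x^2+\tau\beta_jx+\beta_j^2-1=(x-\beta_{j-1})(x-\beta_{j+1}).
\end{equation}

\section{Outline of the proof}

\subsection{Step 1: Define black vertices as gray triangles}
In \S\ref{s:functor} we send each black vertex to a multiple of a triangle of spin strands.
Most of the relations then follow from Schur's lemma, and the others reduce to three scalar identities.

\subsection{Step 2: Find the relations among rungs}
In \S\ref{s:rungs} we show, inside $\Web$, that the rung is diagonalizable
and that each rung is tridiagonal with respect to its neighbors.
This gives a homomorphism $\psi\colon A_m\to\End(\gS^{\ot m})$.

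\subsection{Step 3: Pad with cups and caps}
Every black vertex can be traded for a gray triangle, and then every black edge is a polynomial in a rung.
In \S\ref{s:ladder} we deduce that a web with gray boundary lies in the image of $\psi$
once enough cups and caps are placed beside it.
Since we allow extra strands, we never need to move one strand across another.

\subsection{Step 4: Induct on the rank and the number of strands}
In \S\ref{s:duality} we prove that $A_m\cong\End_U(S^{\ot m})$.
On each side, the cup-cap generates an ideal determined by the cases $m-1$ and $m-2$,
and the quotient is the corresponding algebra of rank $n-1$.

\section{Constructing the functor}\label{s:functor}

In this section all diagrams, and all symbols from Definition \ref{def:web}, denote morphisms in $\Rep(U)$.
Choose a nondegenerate pairing $p_0$ on $S$. Then $p_0y_0=\delta_0$ by \eqref{eq:dims}.
For $1\le k\le n$, choose a nonzero map $p_k\colon S\ot S\to V_k$ and a nondegenerate pairing on $V_k$.
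By \eqref{eq:SS}, $p_ky_k$ is a nonzero scalar.
Rescaling the pairing rescales $y_k=p_k^\vee$, so we may arrange that $p_ky_k=\delta_k\,\id$. Then
\begin{equation}\label{eq:resolve}
\id_{S\ot S}=\sum_{k=0}^n\delta_k^{-1}y_kp_k ,
\end{equation}
where the $k$-th term is the projection onto $V_k$.
The rung $h$ is the rotation of $y_1p_1$ by $90^\circ$. In $\Rep(U)$ this makes sense for $n=1$ as well.

\begin{lem}\label{lem:eigen}
The rung acts on $V_k\subset S\ot S$ by $\beta_{n-k}$.
\end{lem}

\begin{proof}
Let $\eta_k$ be the eigenvalue of $h$ on $V_k$.
Closing $h$ in the two possible ways gives $p_0hy_0=\Tr(y_1p_1)=\delta_1D_1$ and $\Tr(h)=p_0y_1p_1y_0=0$. Therefore
\begin{equation}\label{eq:eta}
\eta_0=\rho_1D_1=\beta_n,\qquad \sum_{k=0}^n\eta_kD_k=0 .
\end{equation}

We argue by induction on $n$, and first show that there is a scalar $t$ with $\eta_k=t\beta_{n-k}$ for all $k\ge1$.
This is trivial for $n=1$. For $n\ge2$, write $h=(\bar g\ot\id)(\id\ot g)$,
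where $g\colon S\to V_1\ot S$ and $\bar g\colon S\ot V_1\to S$ are rotations of $p_1$.
By weights, $g(S')\subset(V_1[0]\ot S')\oplus(V_1[1]\ot S[-\frac12])$, and $\bar g$ kills $S'\ot V_1[1]$.
So the restriction of $h$ to $S'\ot S'$ is built in the same way from $U'$-maps
$S'\to V_1'\ot S'$ and $S'\ot V_1'\to S'$.
Such maps are unique up to scalar, so this restriction is a multiple of the rung for $U'$.
Now \eqref{eq:lower} and the inductive hypothesis provide $t$.

Next put $v=q^2$. By \eqref{eq:dims}, $\beta_{n-k}D_k=(-1)^{n-k}[N-2k]_v\qbin Nk_v/[2]_N$.
Pairing $k$ with $N-k$ and applying the $q$-binomial theorem, we find
\[
(v-v^{-1})\sum_{k=0}^n(-1)^k[N-2k]_v\qbin Nk_v=\sum_{k=0}^N(-1)^kv^{N-2k}\qbin Nk_v
=v^N\prod_{j=-n}^n(1-v^{2j-2})=0 .
\]
Thus $\sum_k\beta_{n-k}D_k=0$. Subtracting $t$ times this from the sum in \eqref{eq:eta} leaves $(1-t)\beta_n=0$, so $t=1$.
\end{proof}

\begin{thm}\label{thm:functor}
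The maps $p_k$ chosen above, together with
\[
\mu_{k,1}:=\delta_{k+1}^{-1}\,p_{k+1}(y_k*y_1),\qquad \mu_{1,k}:=\delta_{k+1}^{-1}\,p_{k+1}(y_1*y_k),
\]
define an essentially surjective pivotal functor $\varphi\colon\Web\to\FRep(U)$.
\end{thm}

\begin{proof}
Essential surjectivity is clear, so by \S\ref{ss:pivotal} we need only check \eqref{eq:rels}.
Relation \eqref{r:digon} holds by construction, \eqref{r:lolli} by Schur's lemma, and \eqref{r:rung} by Lemma \ref{lem:eigen}.
For the others we may assume $n\ge2$.

The web $p_c(y_a*y_b)$ is a gray triangle with legs $a,b,c$.
The following two facts hold for either cyclic order of the legs.
\begin{itemize}
\item[(T1)] For $0\le k\le n-2$, a gray triangle with legs $1,k,k+1$ is $\delta_{k+1}$ times the black vertex with those legs.
This is the definition of $\mu$, or \eqref{r:digon} if $k=0$.
\item[(T2)] For $0\le k\le n-1$ and $0\le a\le n$, a gray triangle with legs $1,k,a$ is zero unless $a=k\pm1$.
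This follows from \eqref{eq:Pieri} and Schur's lemma.
\end{itemize}
Relation \eqref{r:tri} is a case of (T2).
To get \eqref{r:cliff}, compose $y_k*y_1$ with \eqref{eq:resolve} and apply (T1) and (T2).
The mirror image of \eqref{r:cliff} follows in the same way.

\smallskip\noindent\textbf{Relation \eqref{r:assoc}.}
Expand $\delta_{k+2}^{-1}p_{k+2}(y_1*y_k*y_1)$ by applying \eqref{r:cliff} to the last two factors.
The term containing $y_{k-1}$ vanishes by (T2), and the other is the right side of \eqref{r:assoc}.
Expanding the first two factors instead gives the left side.
Treating $\delta_{k+1}^{-1}p_{k+1}(y_{k-1}*y_1*y_1)$ in the same way gives, for $1\le k\le n-2$,
\begin{equation}\label{eq:factor}
\mu_{k,1}(\mu_{k-1,1}\ot\id)=\delta_{k+1}^{-1}\,p_{k+1}(y_{k-1}*y_2)(\id\ot\mu_{1,1}).
\end{equation}

\smallskip\noindent\textbf{The gray square.}
For $1\le k\le n-2$, consider
\[
G_k=
\begin{tikzpicture}[web]
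\draw[gray] (0,.8) rectangle (1.4,2.2);
\draw (-.5,0) node[below]{$k$}--(0,.8);
\draw (1.9,0) node[below]{$1$}--(1.4,.8);
\draw (-.5,3) node[above]{$k$}--(0,2.2);
\draw (1.9,3) node[above]{$1$}--(1.4,2.2);
\end{tikzpicture}
\qquad\text{and}\qquad
\widehat\Omega_k=\frac1{\delta_{k+1}}\
\begin{tikzpicture}[web]
\draw[gray] (0,.7)--(1.2,1.5)--(0,2.3)--cycle;
\draw (0,0) node[below]{$k$}--(0,.7);
\draw (0,2.3)--(0,3) node[above]{$k$};
\draw (1.2,1.5)--node[above]{$2$}(2.4,1.5);
\draw (2.4,0) node[below]{$1$}--(2.4,3) node[above]{$1$};
\end{tikzpicture}.
\]
Insert \eqref{eq:resolve} across the two vertical sides of the square. By (T1) and (T2), this gives
$G_k=\delta_{k+1}\sigma_{k,1}\mu_{k,1}+\delta_k^2\delta_{k-1}^{-1}\Pi_k$.
Inserting it across the two horizontal sides gives
$G_k=\delta_{k+1}\widehat\Omega_k+\delta_k\delta_1\delta_0^{-1}\id$. Dividing by $\delta_k$, we obtain
\begin{equation}\label{eq:square}
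\rho_{k+1}\,\sigma_{k,1}\mu_{k,1}+\rho_k\Pi_k=\rho_{k+1}\widehat\Omega_k+\rho_1\,\id .
\end{equation}

\smallskip\noindent\textbf{Relation \eqref{r:bdigon}.}
By Schur's lemma, $\mu_{k-1,1}\sigma_{k-1,1}$ is a scalar $t_k$, and $t_1=1$.
Closing the $1$-labeled boundary points turns $\Pi_k$ into $t_k\,\id$, and kills $\widehat\Omega_k$ because $\Hom_U(V_2,V_0)=0$.
So the trace of \eqref{eq:square}, divided by $D_k$, reads
\[
\rho_{k+1}t_{k+1}D_{k+1}/D_k+\rho_kt_k=\beta_n .
\]
This determines $t_{k+1}$ from $t_k$.
If we substitute $\theta_k,\theta_{k+1}$ for $t_k,t_{k+1}$ and use \eqref{eq:dims},
it becomes the true identity $[2N-2k]+[2k]=[N][2]_{N-2k}$. Hence $t_k=\theta_k$ for $1\le k\le n-1$.
In particular, $\mu_{k,1}\ne0$.

\smallskip\noindent\textbf{Relation \eqref{r:HI}.}
By \eqref{eq:square}, we must show that $\Omega_k=\widehat\Omega_k$. For $k=1$ this is (T1).
In general, \eqref{eq:adj} shows that both lie in a subspace of $\End_U(V_k\ot V_1)$ of dimension at most one.
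It is therefore enough to show that $\mu_{k,1}\Omega_k=\mu_{k,1}\widehat\Omega_k\ne0$.
Schur's lemma gives $\mu_{k,1}\Pi_k=0$, so \eqref{eq:square} yields
\begin{equation}\label{eq:Omega}
\mu_{k,1}\widehat\Omega_k=\Big(\theta_{k+1}-\frac{\rho_1}{\rho_{k+1}}\Big)\mu_{k,1}=\omega\,\theta_k\,\mu_{k,1},
\qquad\text{where }\omega=-\frac{[2]_N}{[2]_{N-2}} .
\end{equation}
The second equality is the identity $[k+1]_{q^2}[2]_{N-2}-[2]_{N-2k-2}=[k]_{q^2}[2]_N$.
Taking $k=1$ gives $\mu_{1,1}\Omega_1=\omega\mu_{1,1}$. By isotopy,
\[
\Omega_k=(\mu_{k-1,1}\ot\id)(\id\ot\Omega_1)(\sigma_{k-1,1}\ot\id).
\]
After composing with $\mu_{k,1}$, equation \eqref{eq:factor} allows us to replace $\Omega_1$ by $\omega$.
Then \eqref{r:bdigon} gives $\mu_{k,1}\Omega_k=\omega\,\theta_k\,\mu_{k,1}$, which is nonzero and agrees with \eqref{eq:Omega}.
\end{proof}

\section{Some results concerning rungs}\label{s:rungs}

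We now work in $\Web$. In the first two lemmata we assume $n\ge2$.
Let $z_r=y_1*\dots*y_1$ have $r$ factors, with $z_0=y_0$.
For $0\le r\le n-1$, say that a morphism into $\gS\ot\gS$ has \emph{degree at most $r$}
if it is a sum of morphisms $y_kf$ with $k\le r$ and $f$ arbitrary.

\begin{lem}\label{lem:degree}
For $0\le r\le n-1$, the morphism $z_r$ has degree at most $r$, and $y_r$ is a sum of morphisms $z_jf$ with $j\le r$.
Consequently, $y_1*y_r$ has degree at most $r+1$ when $r\le n-2$.
\end{lem}

\begin{proof}
The first two claims are trivial for $r\le1$, and we induct on $r$.
The first follows from \eqref{r:cliff}. The second follows from
\[
\theta_{r+1}y_{r+1}=(y_r*y_1)\sigma_{r,1}-\rho_r\,y_{r-1}c_r\sigma_{r,1},
\]
which is \eqref{r:cliff} composed with $\sigma_{r,1}$ and simplified by \eqref{r:bdigon}.
The last claim follows from the first two, since $y_1*z_j=z_{j+1}$.
\end{proof}

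\begin{lem}\label{lem:orth}
If $0\le a,c\le n-1$ and $a\ne c$, then $p_ay_c=0$.
\end{lem}

\begin{proof}
Since $(p_ay_c)^\vee=p_cy_a$, we may assume $c<a$.
By Lemma \ref{lem:degree}, it suffices to prove that $p_az_r=0$ whenever $r<a\le n-1$.
We induct on $r$, the case $r=0$ being \eqref{r:lolli}.

Let $r\ge1$. If $a=n-1$, then $z_r=z_{r-1}*y_1$ with $z_{r-1}$ of degree at most $n-3$, so \eqref{r:tri} applies.
If $a\le n-2$, bend the $a$-labeled leg down to turn $p_az_r$ into $p_0(y_a*y_1*z_{r-1})$.
By \eqref{r:cliff}, this is a sum of morphisms $p_0(y_{a\pm1}*z_{r-1})f$.
These vanish by induction, because $p_0(y_{a\pm1}*z_{r-1})$ is a rotation of $p_{a\pm1}z_{r-1}$.
\end{proof}

For any $n\ge1$, put $\pi_k=\delta_k^{-1}y_kp_k$ for $0\le k\le n-1$, and $\pi_n=\id-\sum_{k<n}\pi_k$.
By \eqref{r:digon} and Lemma \ref{lem:orth}, these are orthogonal idempotents, and $\pi_k^\vee=\pi_k$.
Relation \eqref{r:rung} now says
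\begin{equation}\label{eq:spectral}
h=\sum_{k=0}^n\beta_{n-k}\,\pi_k .
\end{equation}
In particular, each $\pi_k$ is a polynomial in $h$.
Write $h_i\in\End(\gS^{\ot m})$ for the rung joining strands $i$ and $i+1$.

\begin{defn}\label{def:A}
For $n,m\ge0$, let $A_m=A_m^{(n)}$ be the $\K$-algebra generated by $b_1,\dots,b_{m-1}$, subject to
$b_ib_j=b_jb_i$ for $|i-j|>1$ and
\begin{gather}
b_i^2b_j+\tau\, b_ib_jb_i+b_jb_i^2=b_j\qquad\text{for }|i-j|=1,\label{eq:Serre}\\
(b_i-\beta_0)(b_i-\beta_1)\cdots(b_i-\beta_n)=0\qquad\text{for all }i.\label{eq:poly}
\end{gather}
\end{defn}

\begin{prop}\label{prop:psi}
There is an algebra homomorphism $\psi\colon A_m\to\End(\gS^{\ot m})$ with $\psi(b_i)=h_i$.
\end{prop}

\begin{proof}
Distant rungs commute, and \eqref{eq:poly} follows from \eqref{eq:spectral}.
For \eqref{eq:Serre} we may take $m=3$. Rotation by $180^\circ$ exchanges $h_1$ and $h_2$, so we may take $(i,j)=(1,2)$.
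Put $h_{a,c}=(\pi_a\ot\id)h_2(\pi_c\ot\id)$. By \eqref{eq:spectral} and \eqref{eq:Q},
\[
h_1^2h_2+\tau h_1h_2h_1+h_2h_1^2-h_2
=\sum_{a,c=0}^n(\beta_{n-a}-\beta_{n-c-1})(\beta_{n-a}-\beta_{n-c+1})\,h_{a,c}.
\]
The coefficient vanishes if $|a-c|=1$. It also vanishes if $a=c=n$, because $\beta_{-1}=\beta_0$.
We claim that $h_{a,c}=0$ in all other cases.

For $n=1$ the only other case is $a=c=0$, and Convention \ref{conv:n=1} gives
$(p_0\ot\id)h_2(y_0\ot\id)=(\delta_0/[2]+1)\id=0$.
For $n\ge2$, slide the left end of the rung toward $y_c$ or $p_a$.
This shows that $h_2(y_c\ot\id)$ factors through $(y_c*y_1)\ot\id$,
and that $(p_a\ot\id)h_2$ factors through $(y_1*y_a)^\vee\ot\id$.
So $h_{a,c}$ vanishes if $c<n$ and $\pi_a(y_c*y_1)=0$, and also if $a<n$ and $\pi_c(y_1*y_a)=0$.
There are three cases.
\begin{itemize}
\item If $a\ge c+2$ or $a=c\le n-2$, then $\pi_a(y_c*y_1)=0$ by \eqref{r:cliff}, or by $y_0*y_1=y_1$ when $c=0$.
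\item If $a=c=n-1$, then $\pi_a(y_c*y_1)=0$ by \eqref{r:tri}.
\item If $c\ge a+2$, then $\pi_c(y_1*y_a)=0$ by Lemma \ref{lem:degree}.\qedhere
\end{itemize}
\end{proof}

\section{Ladderization after padding}\label{s:ladder}

\begin{lem}\label{lem:generate}
Every morphism $\gS^{\ot r}\to\gS^{\ot s}$ in $\Web$ is a linear combination of composites of
morphisms $\id\ot x\ot\id$ between powers of $\gS$, where $x\in\{h,p_0,y_0\}$.
In particular, it is zero if $r+s$ is odd.
\end{lem}

\begin{proof}
We first remove all black vertices from a given web.
Composing \eqref{r:assoc} with $\id\ot\sigma_{k,1}$ gives
\[
\theta_{k+1}\,\mu_{1,k+1}=\mu_{k+1,1}(\mu_{1,k}\ot\id)(\id\ot\mu_{1,k}^\vee).
\]
By induction on $k$, we may thus assume that every black vertex is a rotation of some $\mu_{k,1}$.
By \eqref{r:cliff} and Lemma \ref{lem:orth}, $\mu_{k,1}=\delta_{k+1}^{-1}p_{k+1}(y_k*y_1)$,
and the right side has no black vertex.

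Next, use \eqref{r:digon} to insert a gray digon into each black circle.
Now every black edge joins two gray strands.
A thin neighborhood of such an edge is a rotated copy of $y_kp_k=\delta_k\pi_k$, which is a polynomial in $h$.
Outside these disjoint neighborhoods there are only gray arcs and circles.
An isotopy that puts each neighborhood upright, and the rest in general position, gives the required form.
\end{proof}

For $r\le m$ with $r\equiv m\pmod 2$, define
\[
u_r=\id\ot y_0^{\ot(m-r)/2}\colon\gS^{\ot r}\to\gS^{\ot m},\qquad
\bar u_r=\id\ot(\delta_0^{-1}p_0)^{\ot(m-r)/2}\colon\gS^{\ot m}\to\gS^{\ot r}.
\]
The \emph{padding} of $f\colon\gS^{\ot r}\to\gS^{\ot s}$ is $\tilde f=u_sf\bar u_r\in\End(\gS^{\ot m})$.
Since $\bar u_ru_r=\id$, padding respects composition, and $f=\bar u_s\tilde fu_r$.

\begin{prop}\label{prop:pad}
Let $f\colon\gS^{\ot r}\to\gS^{\ot s}$, with $r\equiv s\pmod2$.
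Then $\tilde f\in\psi(A_m)$ for all sufficiently large $m\equiv r\pmod 2$.
\end{prop}

\begin{proof}
Express $f$ as in Lemma \ref{lem:generate}, and take $m$ at least as large as every power of $\gS$ that occurs.
It suffices to treat the individual factors.
The padding of an identity, a cup, or a cap is a multiple of a crossingless matching with $m$ points at each end.
Any such matching is a product of cup-caps $\id\ot y_0p_0\ot\id$ \cite{Kauffman},
and each cup-cap is a polynomial in some $h_i$.
The padding of $h_i$ is $h_i$ times the padding of an identity.
\end{proof}

\section{Duality via the basic construction}\label{s:duality}

Put $E_m=\End_U(S^{\ot m})$ and $\Phi_m^{(n)}=\varphi\circ\psi\colon A_m\to E_m$.
Thus $b_i$ acts on the $i$-th and $(i+1)$-st factors, by $\beta_{n-k}$ on the summand $V_k$.
We also allow $n=0$. Then $S=\K$, and $A_m=\K$ with every $b_i=\beta_0$ (this satisfies \eqref{eq:Serre} by \eqref{eq:Q}).
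We let $\Phi_m^{(0)}$ be the identity of $\K$.

\begin{thm}\label{thm:duality}
For all $n,m\ge0$, the map $\Phi_m^{(n)}$ is an isomorphism.
\end{thm}

Surjectivity was first proved in \cite{WenzlDual}, and injectivity in \cite{BER}. We prove both together.
In the following three lemmata, $n\ge1$ and $m\ge2$.

\subsection{The centralizer algebra}
By \eqref{eq:lower}, restriction to $S^{\ot m}[\frac m2]$ is a homomorphism
$E_m\to E_m'=\End_{U'}((S')^{\ot m})$. Let $J$ be its kernel.

\begin{lem}\label{lem:basic}
The formula $x\ot x'\mapsto(x\ot\id)(\id\ot\pi_0)(x'\ot\id)$ defines a bijection
$E_{m-1}\ot_{E_{m-2}}E_{m-1}\to J$.
\end{lem}

\begin{proof}
We first note that $V_\lambda$ occurs in $S^{\ot r}$ if and only if $\frac r2-\lambda_1\in\Z_{\ge0}$.
Necessity is clear from weights. Sufficiency follows by induction from \eqref{eq:SS}:
for $r\ge1$, the dominant weight $(|\lambda_i-\frac12|)_i$ satisfies the condition for $r-1$,
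and it differs from $\lambda$ by a weight of $S$.

Let $X=S^{\ot(m-2)}$ and $Y=S^{\ot m}$.
The algebra $E_m$ has one matrix block for each $V_\lambda$ occurring in $Y$,
and $J$ is the sum of the blocks with $\lambda_1<\frac m2$.
By the first paragraph, these are the blocks for which $V_\lambda$ occurs in $X$.
By split semisimplicity, composition is therefore a bijection
\[
\Hom_U(X,Y)\ot_{\End_U(X)}\Hom_U(Y,X)\to J .
\]
Bending the last strand of $Y$ identifies both factors with $E_{m-1}$, compatibly with the actions of $E_{m-2}$.
This turns composition into $\delta_0$ times the stated map.
\end{proof}

\subsection{The abstract algebra}
Let $e_i=\prod_{j=0}^{n-1}\frac{b_i-\beta_j}{\beta_n-\beta_j}\in A_m$.
This is the spectral idempotent of $b_i$ for the eigenvalue $\beta_n$, and $\Phi^{(n)}_m(e_{m-1})=\id\ot\pi_0$.
Put $e=e_{m-1}$ and $I=A_meA_m$. Let $B\subset A_m$ be the image of $A_{m-1}$,
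that is, the subalgebra generated by $b_1,\dots,b_{m-2}$.
By \eqref{eq:Serre} and \eqref{eq:Q}, a vector $x$ in any $A_m$-module satisfies
\begin{equation}\label{eq:tridiag}
b_ix=\beta_jx\quad\Longrightarrow\quad(b_i-\beta_{j-1})(b_i-\beta_{j+1})\,b_{i\pm1}x=0 .
\end{equation}

\begin{lem}\label{lem:ideal}
We have $A_me=Be$ and $I=BeB$.
\end{lem}

\begin{proof}
Put $w_j=b_{m-1}b_{m-2}\cdots b_j$ for $1\le j\le m-1$, and $w_m=1$. Let $L=\sum_{j=1}^{m-1}Bw_j$.
We claim that $LB\subset L$, that is, $w_jb_i\in L$ for $j\le m-1$ and $i\le m-2$.
If $i<j-1$ then $w_jb_i=b_iw_j$, and if $i=j-1$ then $w_jb_i=w_{j-1}$.
If $i=j$, we rewrite $b_{i+1}b_i^2$ by \eqref{eq:Serre} and move $b_i$ past $w_{i+2}$, obtaining
\begin{equation}\label{eq:wb}
w_ib_i=(1-b_i^2)\,w_{i+1}-\tau\,b_iw_i .
\end{equation}
If $i>j$, put $u=b_{i-2}\cdots b_j$, which is $1$ when $j=i-1$.
Then $w_jb_i=w_{i+1}(b_ib_{i-1}b_i)u$, so \eqref{eq:Serre} gives
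\[
\tau\,w_jb_i=w_{i+1}b_{i-1}u-(w_ib_i)b_{i-1}u-b_{i-1}(w_ib_i)u .
\]
Substitute \eqref{eq:wb}. Every term lies in $L$, because $w_{i+1}$ commutes with $b_{i-1}$ and $u$,
while $w_iu=uw_i$ and $w_ib_{i-1}u=w_j$. This proves the claim.

Next we show that $Le\subset Be$. We have $w_{m-1}e=\beta_ne$.
If $m\ge3$, apply \eqref{eq:tridiag} to $x=e$.
Since $b_{m-1}-\beta_{n+1}$ is invertible by \eqref{eq:poly}, we get $b_{m-1}b_{m-2}e=\beta_{n-1}b_{m-2}e$.
As $e$ commutes with $b_1,\dots,b_{m-3}$, it follows that $w_je=\beta_{n-1}b_{m-2}\cdots b_je\in Be$ for $j\le m-2$.

Hence $b_{m-1}Be\subset Le\subset Be$. So $Be$ is a left ideal, and $A_me=Be$.
The anti-automorphism of $A_m$ that fixes each $b_i$ gives $eA_m=eB$. Thus $I=(A_me)(eA_m)=BeB$.
\end{proof}

\begin{lem}\label{lem:quotient}
Every $e_i$ lies in $I$. Hence $A_m^{(n)}/I=A_m^{(n-1)}$.
\end{lem}

\begin{proof}
It suffices to show that $e_i$ lies in the ideal generated by $e_{i+1}$, so we may take $m=3$ and $i=1$.
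We must show that the module $M=(A_3/I)e_1$ is zero.
Lemma \ref{lem:ideal}, with $b_1$ and $b_2$ exchanged, gives $M=\K[b_2]e_1$.
In $A_3/I$ the element $b_2$ satisfies a polynomial of degree $n$, so $\dim M\le n$.

Write $M=M_0\oplus\dots\oplus M_n$, where $b_1$ acts on $M_j$ by $\beta_j$.
Since $\dim M\le n$, some $M_k$ is zero.
By \eqref{eq:tridiag}, $b_2M_j\subset M_{j-1}\oplus M_{j+1}$ for $j\ge1$, where $M_{n+1}=0$.
So $M_{>k}=\bigoplus_{j>k}M_j$ is stable under $b_2$, and $b_2$ has trace zero on it.
This trace is also a sum of $\dim M_{>k}$ eigenvalues, each of which is one of $\beta_0,\dots,\beta_n$.
These scalars are linearly independent over $\C$, so $M_{>k}=0$.
Thus $M_n=0$, whether or not $k=n$. Since $M_n$ contains the generator $e_1$, we get $M=0$.

For the last statement, the relations $e_i=0$ are the relations \eqref{eq:poly} for $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
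We induct on $n+m$. If $n=0$ or $m\le1$, both algebras are $\K$. Otherwise, consider
\[
A_{m-1}\ot_{A_{m-2}}A_{m-1}\xrightarrow{\ x\ot x'\mapsto xex'\ }I\xrightarrow{\ \Phi_m^{(n)}\ }E_m .
\]
The first map is well defined because $e$ commutes with $b_1,\dots,b_{m-3}$, and it is onto by Lemma \ref{lem:ideal}.
By the cases $m-1$ and $m-2$ and Lemma \ref{lem:basic}, the composite is a bijection onto $J$.
Hence $\Phi_m^{(n)}$ restricts to a bijection $I\to J$.

By Lemma \ref{lem:quotient}, passing to quotients gives
\[
A_m^{(n-1)}=A_m/I\longrightarrow E_m/J\hookrightarrow E_m' .
\]
By \eqref{eq:lower}, the rung acts on $V'_{k-1}\subset S'\ot S'$ by $\beta_{n-k}=\beta_{(n-1)-(k-1)}$.
So this composite is $\Phi_m^{(n-1)}$, which is bijective by induction.
Therefore $A_m/I\to E_m/J$ is bijective, and so is $\Phi_m^{(n)}$.
\end{proof}

\section{Assembling the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
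By Theorem \ref{thm:functor}, it remains to show that $\varphi$ is fully faithful.
By \eqref{r:digon}, each object $k$ is a retract of $\gS\ot\gS$, so every object of $\Web$ is a retract of a power of $\gS$.
A retract of an isomorphism is an isomorphism, so it suffices to show that each map
\[
\varphi\colon\Hom(\gS^{\ot r},\gS^{\ot s})\to\Hom_U(S^{\ot r},S^{\ot s})
\]
is bijective. If $r+s$ is odd, the source is zero by Lemma \ref{lem:generate},
and the target is zero because the two modules have no weight in common. Suppose that $r+s$ is even.

Let $\varphi(f)=0$. By Proposition \ref{prop:pad}, $\tilde f=\psi(x)$ for some $m$ and some $x\in A_m$.
Then $\Phi_m^{(n)}(x)=\varphi(\tilde f)=0$, so $x=0$ by Theorem \ref{thm:duality}.
Hence $f=\bar u_s\tilde fu_r=0$.

Let $F\in\Hom_U(S^{\ot r},S^{\ot s})$, and take $m=\max(r,s)$.
By Theorem \ref{thm:duality}, $\varphi(u_s)F\varphi(\bar u_r)=\Phi_m^{(n)}(x)$ for some $x\in A_m$.
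Then $F=\varphi(\bar u_s\psi(x)u_r)$.
\end{proof}

\begin{cor}
Over $\C(q)$, the relations \eqref{r:HI} follow from \eqref{r:digon}--\eqref{r:assoc}.
\end{cor}

\begin{proof}
The proof that $\varphi$ is faithful never uses \eqref{r:HI}.
So the functor to $\Rep(U)$ is already faithful on the category defined by the other relations.
Since \eqref{r:HI} holds in $\Rep(U)$, it holds in that category.
\end{proof}

\end{document}
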